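\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Spec}{\operatorname{Spec}}

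\title{Fields of Moduli of Smooth Hypersurfaces through Automorphisms of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth plane curves of degree prime to $6$ are defined over their fields of moduli by a theorem of Bresciani, and so are smooth cubic surfaces by work of Yang. We show that, in characteristic zero and degree at least three, cubic surfaces are the only such case of dimension at least two. More precisely, for every dimension $n$ and degree $d\geq3$, we determine the primes that can divide the degrees of all fields of definition over the field of moduli. We also prove that the greatest common divisor of these degrees divides $(n+2)!$, and that no smaller number has this property for all $d$. The proofs use Sylow subgroups of semilinear automorphism groups and twists of families with a prescribed group action.
\end{abstract}

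\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item All fields have characteristic zero. For $k\subset K\subset\kb$, we put $\Gamma_K=\Gal(\kb/K)$. Galois cocycles are continuous.
\item We fix $n\geq1$ and $d\geq3$, and put $N=n+2$ and $V=\kb^{\,N}$. The group $\Gamma_k$ acts on $V$ coordinatewise.
\item A \emph{form} is a homogeneous polynomial of degree $d$. It is \emph{smooth} if it defines a smooth hypersurface. Its derivative along $v\in V$ is $\partial_vF$.
\item The stabilizer of a form $F$ in $\GL(V)$ is $\Lin(F)$.
\item A bar over an element or a subgroup of $\GL(V)$ indicates its image in $\PGL(V)$. We identify $\mu_d$ with a group of scalar matrices.
\item The $p$-adic valuation is $v_p$.
\end{enumerate}

\section{Introduction}

Let $X\subset\PP^{n+1}_{\kb}$ be a smooth hypersurface of degree $d$. Its \emph{field of moduli} is the fixed field of those $\sigma\in\Gamma_k$ for which $\sigma(X)$ is projectively equivalent to $X$. A classical question is whether $X$ can be defined over this field. By Weil's criterion \cite{Weil}, this is possible when $X$ has no nontrivial automorphisms. Shimura showed that the corresponding statement fails for some hyperelliptic curves and polarized abelian varieties \cite{Shimura}. Plane curves that do not descend were found in \cite{Huggins,AQ}.

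There are nevertheless degrees in which descent always holds, whatever the automorphism group. Marinatto proved this for subsets of $\PP^1$ of odd cardinality \cite{Marinatto}, and Bresciani proved it for smooth plane curves of degree prime to $6$ \cite{Bresciani}. Cubic surfaces are treated in Yang's recent work on del Pezzo surfaces \cite{Yang}. These results leave open which degrees have this property in higher dimension. We answer that question, and we determine the obstruction one prime at a time.

From now on, we replace $k$ by the field of moduli. A \emph{model} of $X$ over $K$ is a hypersurface in a Severi--Brauer variety over $K$ that becomes isomorphic to $X\subset\PP^{n+1}$ over $\kb$. We say that $X$ has an \emph{equation} over $K$ if it has a model in $\PP^{n+1}_K$. For $(n,d)\neq(1,3),(2,4)$, all isomorphisms between such hypersurfaces are projective; see \cite{MM}. The field of moduli and the models are then those of the abstract variety $X$. Define
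\begin{align*}
i(X)&=\gcd\{[K:k]\mid K/k\text{ is finite and $X$ has a model over }K\},\\
e(X)&=\gcd\{[K:k]\mid K/k\text{ is finite and $X$ has an equation over }K\}.
\end{align*}
Then $i(X)$ divides $e(X)$. If $i(X)>1$, then $X$ has no model over its field of moduli.

For a prime $p$, let $\ell_p(d)$ be the number of distinct residues of $(1-d)^j$ modulo $p$, where $j\geq0$. It equals $1$ if $p\mid d$, it equals $2$ if $p\mid d-1$, and otherwise it is the order of $1-d$ in $(\ZZ/p\ZZ)^\times$. Put
\[
\nu_2(3)=5,\qquad \nu_3(3)=6,\qquad \nu_p(d)=p\,\ell_p(d)\ \text{ in all other cases}.
\]

Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $d\geq3$, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}
\item Some smooth hypersurface $X$ of dimension $n$ and degree $d$ satisfies $p\mid i(X)$.
\item Some smooth hypersurface $X$ of dimension $n$ and degree $d$ satisfies $p\mid e(X)$.
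\item $n+2\geq\nu_p(d)$.
\end{enumerate}
If these conditions hold and $D$ is a cyclic division algebra of degree $p$ over a field $k$, then $X$ can be chosen with field of moduli $k$ so that every finite extension over which $X$ has a model splits $D$.
\end{thm}

\begin{cor}\label{cor:pairs}
Let $n\geq2$ and $d\geq3$. Every smooth hypersurface of dimension $n$ and degree $d$ has a model over its field of moduli if and only if $(n,d)=(2,3)$. For every other pair, there are counterexamples with field of moduli $\QQ$ and counterexamples with field of moduli $\RR$.
\end{cor}

Thus no coprimality condition on $d$ extends the theorems of Marinatto and Bresciani beyond dimension one. The failure of descent is, however, bounded independently of $d$.

\begin{thm}\label{thm:factorial}
For every smooth hypersurface $X$ of dimension $n$, the number $e(X)$ divides $(n+2)!$. The least common multiple of the numbers $i(X)$, taken over all such $X$ of all degrees and over all base fields, is exactly $(n+2)!$.
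\end{thm}

Theorem~\ref{thm:factorial} concerns greatest common divisors. We do not determine the least degree of a single field of definition. The closest earlier result is due to Bresciani--Vistoli \cite{BV1}. They proved that a rational quotient singularity of dimension $r$ lifts to a rational point of a resolution when its group has order prime to $r!$.

As in \cite{DE}, we regard descent as a splitting problem for an extension of $\Gamma_k$ by a finite group. If a Sylow $p$-subgroup of this extension does not split, we find an automorphism of order $p$ whose nontrivial eigenvalues have multiplicities divisible by $p$. Smoothness then forces $N\geq p\,\ell_p(d)$. In the other direction, we twist six families of invariant forms by a cyclic algebra. The sharpness in Theorem~\ref{thm:factorial} comes from twisted toric varieties.

Section~2 collects facts on descent and on automorphisms of forms. Section~3 constructs the examples for Theorem~\ref{thm:main}. Section~4 proves the restrictions on $e(X)$. Section~5 constructs the examples for Theorem~\ref{thm:factorial}. Section~6 treats cubics in few variables, completes the proofs, and tabulates $\nu_p(d)$.

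\section{Preliminaries}

\subsection{Semilinear Automorphisms and Descent}

Let $F$ be a smooth form defining $X$. The group $\Lin(F)$ is finite \cite{MM}. Consider the group of semilinear automorphisms
\[
E(F)=\{(A,\sigma)\in\GL(V)\rtimes\Gamma_k\mid F(A\sigma(v))=\sigma(F(v))\text{ for all }v\in V\}.
\]
Any semilinear map preserving $X$ can be rescaled to lie in $E(F)$. Hence $k$ is the field of moduli exactly when the sequence
\[
1\longrightarrow\Lin(F)\longrightarrow E(F)\longrightarrow\Gamma_k\longrightarrow1
\]
is exact. If a finite extension $K/k$ contains the coefficients of $F$, then $\Gamma_K$ is a subgroup of finite index in $E(F)$. Declaring it open makes $E(F)$ a profinite group, which acts on $V$ with open stabilizers.

\begin{lem}\label{lem:descent}
Let $K/k$ be an algebraic extension.
\begin{enumerate}
\item If a closed subgroup of $E(F)$ maps isomorphically onto $\Gamma_K$, then $X$ has an equation over $K$.
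\item If $X$ has a model over $K$, then there is a cocycle $\sigma\mapsto\overline{B}_\sigma$ from $\Gamma_K$ to $\PGL(V)$ with $(B_\sigma,\sigma)\in E(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), Hilbert's Theorem~90 gives a basis of $V$ fixed by the subgroup. In this basis, $F$ has coefficients in $K$. In (2), transport the Galois action on the model to $X\subset\PP(V)$.
\end{proof}

\subsection{Generic Automorphism Groups}

For a finite group $G<\GL(V)$, let $\calV_G$ be the space of $G$-invariant forms.

\begin{defn}
The group $G$ is \emph{full} if every $F$ in a dense open subset of $\calV_G$ is smooth and satisfies $\Lin(F)=G$.
\end{defn}

We use Luna's slice theorem \cite{Luna} in the following form. The smooth forms constitute an affine variety on which $\GL(V)$ acts with finite stabilizers, so all orbits are closed. Let $F_0$ be smooth, with Jacobian ideal $J$ and Jacobian ring $R$. The tangent space to its orbit is $J_d$. Let $S$ be a $\Lin(F_0)$-stable complement of $J_d$ in the space of forms. Then, for $s$ in a neighborhood of $0\in S$, the group $\Lin(F_0+s)$ is the stabilizer of $s$ in $\Lin(F_0)$. Moreover, the orbits of these forms cover a neighborhood of $F_0$.

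\begin{lem}\label{lem:full}
Let $F_0\in\calV_G$ be smooth. Suppose that every $h\in\Lin(F_0)$ which fixes the image of $\calV_G$ in $R_d$ pointwise belongs to $G$. Then $G$ is full.
\end{lem}

\begin{proof}
The isomorphism $S\to R_d$ identifies $S^G$ with the image of $\calV_G$. Thus a general $s\in S^G$ has stabilizer $G$ in $\Lin(F_0)$, and $F_1=F_0+s$ satisfies $\Lin(F_1)=G$. By the slice theorem at $F_1$, all nearby forms $F$ have $|\Lin(F)|\leq|G|$. For $F\in\calV_G$, this forces $\Lin(F)=G$.
\end{proof}

\subsection{Some Explicit Forms}

The next lemma uses the method of second derivatives from \cite{Poonen,OY}. Part (1) is classical, and part (2) is contained in \cite{GLMV}. We include the short proof.

\begin{lem}\label{lem:explicit}
\begin{enumerate}
\item For the Fermat form $\sum_i x_i^d$, every linear automorphism is a monomial matrix.
\item The same holds for the Klein form $\sum_{i\in\ZZ/N}x_i^{d-1}x_{i+1}$ when $N\geq6$.
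\item For $d\geq4$, every linear automorphism of $\sum_i(x_i^{d-1}y_i+y_i^d)$ permutes the coordinate planes $(x_i,y_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be one of these forms, and let $r(v)$ be the rank of the linear map $u\mapsto\partial_u\partial_vF$. The function $r$ is invariant under $\Lin(F)$. It suffices to show that its minimum on $V\setminus\{0\}$ is attained exactly on the coordinate axes in (1) and (2), and on the coordinate planes in (3).

In (1), $r(v)$ is the number of nonzero coordinates of $v$. For (3), we have
\[
\frac{\partial_u\partial_v(x^{d-1}y+y^d)}{d-1}
=(d-2)u_xv_x\,x^{d-3}y+(u_xv_y+u_yv_x)\,x^{d-2}+d\,u_yv_y\,y^{d-2}.
\]
This vanishes only when $(u_x,u_y)=0$ or $(v_x,v_y)=0$. Hence $r(v)$ is twice the number of planes in which $v$ has a nonzero component.

For (2), first let $d\geq4$. Then $\partial_u\partial_vF=0$ if and only if $u_iv_i=u_iv_{i+1}+u_{i+1}v_i=0$ for all $i$. Equivalently, $u_{i-1}=u_i=u_{i+1}=0$ whenever $v_i\neq0$. So $r(v)=3$ on the axes and $r(v)\geq4$ elsewhere.

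Now let $d=3$. Then $r(v)$ is the rank of the symmetric matrix $M$ with $M_{ii}=v_{i+1}$, $M_{i,i+1}=M_{i+1,i}=v_i$, and all other entries zero. If no $v_i$ vanishes, a vector in the kernel is determined by two consecutive entries, so $r(v)\geq N-2\geq4$. Otherwise $M$ is block diagonal. A maximal string $v_i,\dots,v_{i+s-1}$ of nonzero coordinates gives a tridiagonal block on the indices $i,\dots,i+s$, of rank at least $\max(2,s)$.

Suppose $r(v)\leq3$. Then there is only one string, and $s\leq3$. The index $i-1$ contributes a further nonzero block $(v_i)$, so $s\leq2$. If $s=2$, the tridiagonal block has determinant $-v_{i+1}^3$, which gives $r(v)=4$. Therefore $s=1$, and in that case $r(v)=3$.
\end{proof}

\begin{lem}\label{lem:add}
Let $F$ be smooth, and assume that $\Lin(F)$ contains no complex reflection of order $d$. Put $F'=F+z_1^d+\cdots+z_s^d$, where the $z_j$ are new variables. Then $E(F')$ preserves the subspace $z_1=\cdots=z_s=0$. In particular, a model of $\{F'=0\}$ over $K$ gives a model of $\{F=0\}$ over $K$.
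\end{lem}

\begin{proof}
The group $E(F')$ permutes the hyperplanes $\{\lambda=0\}$ for which $\lambda^{d-1}$ is a directional derivative of $F'$. We show that these are exactly the hyperplanes $\{z_j=0\}$.

No derivative of $F'$ contains a monomial involving both $z_j$ and another variable. So either $\lambda$ is proportional to some $z_j$, or $\lambda^{d-1}=\partial_vF$ for a nonzero $v\in V$. Consider the second case, and take $v$ as the first basis vector. If $\lambda(v)=0$, then $F=x_1\lambda^{d-1}+F_1(x_2,\dots,x_N)$ is singular at $v$. If $\lambda(v)\neq0$, we may take $x_1$ proportional to $\lambda$. Then $F=ax_1^d+F_1(x_2,\dots,x_N)$ admits a reflection of order $d$. Both alternatives are excluded.
\end{proof}

\section{Hypersurfaces with Prescribed Group Actions}

\subsection{Twisting}

\begin{lem}\label{lem:twist}
Let $H<\GL_N$ be an algebraic subgroup defined over $k$, and let $G<H(\kb)$ be a finite, normal, $\Gamma_k$-stable subgroup which is full. For every cocycle $z:\Gamma_k\to H(\kb)/G$, there is a smooth form $F$ with
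\[
E(F)=\{(A,\sigma)\mid \sigma\in\Gamma_k,\ A\in H(\kb)\text{ lifts }z_\sigma\}.
\]
In particular, its field of moduli is $k$.
\end{lem}

\begin{proof}
For a lift $A_\sigma$ of $z_\sigma$, put $\sigma*F=\sigma\circ F\circ\sigma^{-1}\circ A_\sigma^{-1}$. On $\calV_G$, this does not depend on the lift, and it defines a continuous semilinear action of $\Gamma_k$. By Hilbert's Theorem~90, the fixed vectors form a $k$-structure on $\calV_G$. They are therefore Zariski dense. Choose a fixed $F$ which is smooth and has $\Lin(F)=G$. Then $(A_\sigma,\sigma)\in E(F)$ for every $\sigma$, and the fibers of $E(F)\to\Gamma_k$ are cosets of $G$.
\end{proof}

\begin{defn}\label{def:datum}
A \emph{$p$-datum} consists of a full group $G$ of diagonal matrices, a permutation matrix $\tau$ with $\tau^p=1$, and homomorphisms $u,c$ from $\mu_p$ to the diagonal torus, such that:
\begin{enumerate}
\item $\overline G$ is cyclic, and $\tau$ normalizes $G$ and centralizes $\overline G$;
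\item $c(\mu_p)\subset G$, and the induced map $\overline c:\mu_p\to\overline G$ is injective;
\item $\tau u(\zeta)\tau^{-1}=c(\zeta)u(\zeta)$ for all $\zeta\in\mu_p$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:cyclic}
Suppose that a $p$-datum exists. For every cyclic algebra $D$ of degree $p$ over $k$, there is a smooth form $F$ with $\Lin(F)=G$ and field of moduli $k$, such that every finite extension $K$ over which $\{F=0\}$ has a model splits $D$.
\end{prop}

\begin{proof}
Up to sign, the class of $D$ in $H^2(k,\mu_p)\subset\Br(k)$ is a cup product $\chi\cup\beta$, where $\chi:\Gamma_k\to\ZZ/p\ZZ$ is a character and $\beta:\Gamma_k\to\mu_p$ is a Kummer cocycle \cite[Chapter~XIV]{Serre}. Put
\[
H=\langle G,\tau,u(\mu_p)\rangle,\qquad A_\sigma=u(\beta_\sigma)\,\tau^{\chi(\sigma)}.
\]
Finite diagonal groups are Galois stable, and $u,c$ are Galois equivariant. The subgroup $G$ is normal in $H$, and $\overline G$ is central in $\overline H$. By Definition~\ref{def:datum}, the matrices $A_\sigma$ form a cocycle modulo $G$, and
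\begin{equation}\label{eq:obstruction}
\overline A_\sigma\,\sigma(\overline A_{\sigma'})
=\overline c\bigl(\sigma(\beta_{\sigma'})\bigr)^{\chi(\sigma)}\,\overline A_{\sigma\sigma'}.
\end{equation}
Let $F$ be given by Lemma~\ref{lem:twist}.

If there is a model over $K$, Lemma~\ref{lem:descent} gives elements $g_\sigma\in\overline G$ such that $g_\sigma\overline A_\sigma$ is a cocycle on $\Gamma_K$. By \eqref{eq:obstruction}, the image of $\chi\cup\beta$ in $H^2(K,\overline G)$ then vanishes. Since $\overline G$ is a cyclic subgroup of a split torus, it is isomorphic to some $\mu_m$ as a Galois module. Under this isomorphism, $\overline c$ is $\zeta\mapsto\zeta^a$ with $p\nmid a$. Both $H^2(K,\mu_p)$ and $H^2(K,\mu_m)$ embed in $\Br(K)$, so the map between them is injective. Hence $K$ splits $D$.
\end{proof}

\subsection{Six Families}

\begin{prop}\label{prop:families}
For every prime $p$ and every $d\geq3$, there is a $p$-datum in $N=\max(3,\nu_p(d))$ variables such that $G$ contains no complex reflection of order $d$.
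\end{prop}

\begin{proof}
In each case, conditions (1)--(3) of Definition~\ref{def:datum} can be read off from the formulas. We prove fullness by Lemma~\ref{lem:full}, and $h$ denotes an element as in that lemma. For the Fermat form, $R_d$ has a basis consisting of the monomials with all exponents at most $d-2$. By Lemma~\ref{lem:explicit}, $h$ permutes this basis up to scalars.

\smallskip\noindent\emph{Case A: $p\nmid d(d-1)$.}
Here $p$ is odd, $\ell=\ell_p(d)\geq2$, and $N=p\ell\geq6$. Index the variables by $0\leq i<N$, read modulo $N$. Put
\begin{gather*}
G=\{\diag(t^{(1-d)^i})\mid t\in\kb^\times,\ t^{(1-d)^\ell}=t\},\\
c(\zeta)=\diag(\zeta^{(1-d)^i}),\qquad
u(\zeta)=\diag(\zeta^{\lfloor i/\ell\rfloor(1-d)^i}).
\end{gather*}
Let $\tau$ be the shift with $\tau\,\diag(t_i)\,\tau^{-1}=\diag(t_{i+\ell})$, and let $F_0$ be the Klein form. Set $j=\ell+1$ if $d\geq4$. If $d=3$, then $p\geq5$, and we set $j=2\ell+1$. The monomials
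\[
M=x_0^{d-2}x_\ell\,x_j,\qquad M'=x_0^{d-2}x_\ell\,x_{j+\ell}
\]
are $G$-invariant, and the indices $0,\ell,j,j+\ell$ are distinct.

Every monomial occurring in an element of $J_d$ is divisible by some $x_a^{d-1}$ or $x_a^{d-2}x_{a+1}$. Neither $M$ nor $M'$ has this property. For $d\geq4$, this is because they do not involve $x_1$. For $d=3$, neither involves two consecutive indices. As $h$ is monomial, it must therefore fix $M$ and $M'$ themselves.

The permutation underlying $h$ is a rotation, since $h$ preserves $F_0$. It fixes $j$, the only index occurring in $M$ but not in $M'$. Thus $h=\diag(t_i)$, with $t_{i+1}=t_i^{1-d}$. Comparing $M$ and $M'$ gives $t_j=t_{j+\ell}$. The recursion then gives $t_i=t_{i+\ell}$ for all $i$, so $h\in G$.

\smallskip\noindent\emph{Case B: $p\mid d-1$ and $d\geq4$.}
Use $2p$ variables $x_i,y_i$, with $i\in\ZZ/p\ZZ$. Let $G$ consist of the maps $(x,y)\mapsto(sx,s^{1-d}y)$ with $s^{d(d-1)}=1$. The maps $c(\zeta),u(\zeta),\tau$ fix every $y_i$. On the variables $x_i$, they are the scalar $\zeta$, the matrix $\diag(\zeta^i)$, and the shift with $\tau\,\diag(t_i)\,\tau^{-1}=\diag(t_{i+1})$.

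Take $F_0=\sum_i(x_i^{d-1}y_i+y_i^d)$. Its Jacobian ring is the tensor product of the rings
\[
\kb[x_i,y_i]/(x_i^{d-2}y_i,\ x_i^{d-1}+d\,y_i^{d-1}).
\]
These have no relations in degree at most $d-2$, and $x_i^{d-1}\neq0$ in them. For $i\neq j$, the invariant monomials $x_i^{d-1}\cdot y_j$ and $x_i^{d-2}\cdot x_jy_j$ therefore give nonzero pure tensors fixed by $h$. By Lemma~\ref{lem:explicit}, $h$ permutes the planes, and the first tensor shows that it preserves each of them. Each factor of a fixed pure tensor is then an eigenvector. So $y_j$ and $x_i^{d-2}$ are eigenvectors, and $h$ is diagonal, say with entries $s_i,t_i$. We obtain
\[
t_i^d=s_i^{d-1}t_i=s_i^{d-1}t_j=s_i^{d-2}s_jt_j=1.
\]
Hence $t_i=t_j$ and $s_i=s_j$, and $h\in G$.

\smallskip\noindent\emph{Case C: $p=2$ and $d=3$.}
Put $c(-1)=\diag(-1,-1,1,1,1)$ and $u(-1)=\diag(1,-1,1,1,1)$. Let $\tau$ exchange the first two variables, and let $G=\mu_3\cdot c(\mu_2)$.

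To prove fullness, choose coordinates $z_1,\dots,z_5$ in which $c(-1)$ is the permutation $(12)(34)$, and take the Fermat form in these coordinates. The element $h$ fixes
\[
z_1z_2z_5,\qquad z_3z_4z_5,\qquad (z_1z_3+z_2z_4)z_5.
\]
Its permutation is therefore trivial or $(12)(34)$. After multiplying by an element of $G$, we may assume that $h$ is diagonal. Every squarefree cubic monomial occurs in an invariant form, so $h$ fixes all of them. Thus $h$ is scalar and lies in $G$.

\smallskip\noindent\emph{Case D: $p=2$ and $d$ is even.}
Use three variables $x_0,x_1,y$. Put $c(-1)=\diag(-1,-1,1)$ and $u(-1)=\diag(1,-1,1)$. Let $\tau$ exchange $x_0$ and $x_1$, let $G=\mu_d\cdot c(\mu_2)$, and take the Fermat form. The element $h$ fixes
\[
x_0^{d-2}y^2,\qquad x_1^{d-2}y^2,\qquad x_0^{d-3}x_1y^2.
\]
The first two monomials show that $h=\diag(s_0,s_1,t)$, with entries in $\mu_d$. We then get $s_0=s_1$ and $t^2=s_0^2$, so $h\in G$.

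\smallskip\noindent\emph{Case E: $p$ is odd, $p\mid d$, and $d\geq4$.}
Use $p$ variables $x_i$, with $i\in\ZZ/p\ZZ$, and let $\tau$ be the shift from Case~B. Put
\[
c(\zeta)=\diag(\zeta^i),\qquad u(\zeta)=\diag(\zeta^{i(i-1)/2}),\qquad G=\mu_d\cdot c(\mu_p).
\]
Note that $\tau c(\zeta)\tau^{-1}=\zeta c(\zeta)$. Take the Fermat form. The element $h$ fixes every $x_{i-1}x_i^{d-2}x_{i+1}$. Hence $h=\diag(t_i)$, with $t_i^d=1$ and $t_{i-1}t_{i+1}=t_i^2$. The ratio $t_{i+1}/t_i$ is then a constant $p$-th root of unity, so $h\in G$.

\smallskip\noindent\emph{Case F: $p=d=3$.}
Use six variables $x_{i,a}$, with $i\in\ZZ/3\ZZ$ and $a\in\{1,2\}$. Let $G,\tau,u,c$ act by the formulas of Case~E, independently of $a$. Take the Fermat form. The element $h$ fixes each of the eight monomials $x_{0,a}x_{1,a'}x_{2,a''}$. So it is diagonal, and its entry $t_i$ at $x_{i,a}$ does not depend on $a$. The relations $t_i^3=1$ and $t_0t_1t_2=1$ give $h\in G$.

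\smallskip
It remains to exclude reflections. In Cases A, B, C and F, every eigenvalue of every element of $G$ has multiplicity at least two. In Case~E, the non-scalar elements have $p\geq3$ distinct eigenvalues. In Case~D, the only reflection has order $2<d$.
\end{proof}

\begin{cor}\label{cor:existence}
Suppose $n+2\geq\nu_p(d)$, and let $D$ be a cyclic algebra of degree $p$ over $k$. There is a smooth hypersurface of dimension $n$ and degree $d$ with field of moduli $k$, such that every finite extension over which it has a model splits $D$.
\end{cor}

\begin{proof}
Propositions~\ref{prop:cyclic} and \ref{prop:families} give such a form $F$ in $\max(3,\nu_p(d))$ variables. Add $d$-th powers of new variables until there are $n+2$ variables. Every element of $E(F)$ extends to the new form, so the field of moduli is still $k$. Now apply Lemma~\ref{lem:add}.
\end{proof}

\section{Sylow Arguments}

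Fix a prime $p$. A Sylow pro-$p$ subgroup of $E(F)$ maps onto a Sylow pro-$p$ subgroup of $\Gamma_k$. We denote the fixed field of the latter by $k_p$.

\begin{lem}\label{lem:spread}
If $X$ has an equation over an extension of $k_p$ of degree $m$, then $v_p(e(X))\leq v_p(m)$.
\end{lem}

\begin{proof}
Write the extension as $k_p(\theta)$. For a sufficiently large finite subextension $k'$ of $k_p/k$, the element $\theta$ has degree $m$ over $k'$, and the equation has coefficients in $k'(\theta)$. The degree $[k':k]$ is prime to $p$.
\end{proof}

\subsection{Semilinear Representations}

In this subsection, $P$ is any pro-$p$ group with a continuous homomorphism to $\Gamma_k$ whose kernel is finite. We write $P_0$ for the kernel and $\Gamma(P)$ for the image, and similarly for subgroups. A \emph{representation} of $P$ is a finite-dimensional $\kb$-vector space on which $P$ acts semilinearly with open stabilizers.

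\begin{lem}\label{lem:line}
Let $L$ be a one-dimensional representation of $P$. There is an open subgroup $Q<P$ such that $\Gamma(Q)=\Gamma(P)$ and $Q_0$ acts trivially on $L$.
\end{lem}

\begin{proof}
Let $\mu_r$ be the image of $P_0$ in $\GL(L)$. Then $L^{\otimes r}$ is a representation of $\Gamma(P)$. By Hilbert's Theorem~90, it has a nonzero fixed vector, which we can write as $v^{\otimes r}$. For every $h\in P$, we get $hv\in\mu_rv=P_0v$. Let $Q$ be the stabilizer of $v$.
\end{proof}

\begin{prop}\label{prop:factorial}
Let $U$ be a representation of $P$ of dimension $r\geq1$. There is an open subgroup $Q<P$ such that $Q_0$ acts trivially on $U$ and $[\Gamma(P):\Gamma(Q)]$ divides $r!$.
\end{prop}

\begin{proof}
We use induction on $r$. Suppose that $U$ has a subrepresentation $U'$ of dimension $0<a<r$. Apply the statement to $U'$, and then to the action of the resulting subgroup on $U/U'$. The total index divides $a!(r-a)!$, and hence divides $r!$. The finite group $Q_0$ acts unipotently on $U$, so it acts trivially.

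Now assume that $U$ is irreducible. Let $Z<P_0$ be the subgroup acting by scalars. It is normal in $P$.

Suppose $Z=P_0$. Then $\Gamma(P)$ acts on $\PP(U)$ and defines a Severi--Brauer variety of dimension $r-1$ over its fixed field. This variety has a point over an extension of degree dividing $r$. The corresponding subgroup of $P$ preserves a line in $U$, and Lemma~\ref{lem:line} applied to this line gives $Q$.

Suppose $Z\neq P_0$. The nontrivial finite normal subgroup $P_0/Z$ of the pro-$p$ group $P/Z$ contains a central element of order $p$. Let $g\in P_0$ lift it. Every conjugate of $g$ acts as a scalar multiple of $g$, so $P$ permutes the eigenspaces of $g$. By irreducibility, it permutes them transitively, so their number is a power of $p$. Since $g^p$ is scalar and $g$ is not, there are exactly $p$ eigenspaces. A subgroup of index $p$ preserves all of them. Applying the induction hypothesis to each eigenspace in turn gives a total index dividing
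\[
p\cdot\bigl((r/p)!\bigr)^p.
\]
This is the order of the subgroup $S_{r/p}\wr(\ZZ/p\ZZ)$ of $S_r$, so it divides $r!$.
\end{proof}

\subsection{Automorphisms of Prime Order}

For $g\in\GL(V)$, write $V_\zeta$ for the eigenspace with eigenvalue $\zeta$.

\begin{prop}\label{prop:element}
Suppose $p\mid e(X)$. There are a closed subgroup $Q<E(F)$ with image $\Gamma_{k_p}$ and an element $g\in\Lin(F)$ of order $p$ such that:
\begin{enumerate}
\item $Q$ preserves every eigenspace of $g$;
\item $p$ divides $\dim V_\zeta$ for every $\zeta\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Among the open subgroups $Q$ of the chosen Sylow subgroup with $\Gamma(Q)=\Gamma_{k_p}$, choose one with $|Q_0|$ minimal. By Lemmas~\ref{lem:descent} and \ref{lem:spread}, we have $Q_0\neq1$. Hence $Q_0$ contains an element $g$ of order $p$ which is central in $Q$. The pro-$p$ group $\Gamma_{k_p}$ acts trivially on $\mu_p$, and (1) follows.

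Suppose that $\zeta\neq1$ and that $m=\dim V_\zeta$ is prime to $p$. Then $g$ acts nontrivially on the line $\bigwedge^mV_\zeta$. Lemma~\ref{lem:line} gives an open subgroup of $Q$ which has the same image and does not contain $g$. This contradicts minimality.
\end{proof}

The map $\zeta\mapsto\zeta^{1-d}$ in the next proof is the one used by Gonz\'alez-Aguilera--Liendo to determine the prime orders of automorphisms \cite{GL}. Here we also keep track of multiplicities.

\begin{cor}\label{cor:necessary}
If $p\mid e(X)$, then $N\geq p\,\ell_p(d)$.
\end{cor}

\begin{proof}
Let $g$ be as in Proposition~\ref{prop:element}. For $v\in V_\zeta$ and $w\in V_\eta$, the invariance of $F$ gives
\[
(\partial_wF)(v)=\eta\,\zeta^{d-1}(\partial_wF)(v).
\]
Thus $\partial_wF$ vanishes on $V_\zeta$ unless $\eta=\zeta^{1-d}$. By smoothness, the derivatives along a basis of $V_{\zeta^{1-d}}$ have no common zero in $V_\zeta\setminus\{0\}$. It follows that
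\[
\dim V_{\zeta^{1-d}}\geq\dim V_\zeta.
\]
Start with an eigenvalue $\zeta\neq1$, which has multiplicity at least $p$. The powers $\zeta^{(1-d)^j}$ take $\ell_p(d)$ distinct values, and each has multiplicity at least $p$.
\end{proof}

\section{The Toric Construction}

Fix $N\geq3$ and a prime $p\leq N$, and put $m=p^{v_p(N!)}$. We construct a hypersurface in $N$ variables with $m\mid i(X)$.

\subsection{A Twisted Product of Projective Spaces}

Partition $\{1,\dots,N\}$ into blocks of $p$-power size according to the base-$p$ expansion of $N$. Call these the \emph{maximal} blocks, and let $s$ be their number. Divide every block of size greater than one into $p$ cyclically ordered \emph{parts} of equal size. Regard the parts as blocks, and repeat. Let $\calB$ be the set of all blocks of size greater than one. Then
\[
|\calB|=(N-s)/(p-1)=v_p(N!).
\]
Let $W<S_N$ consist of the permutations that preserve each maximal block, take blocks to blocks, and respect the cyclic orders. It is a Sylow $p$-subgroup of $S_N$, of order $m$.

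Put $Y=\prod_{B\in\calB}\PP^{p-1}$, where the homogeneous coordinates of the factor $B$ are indexed by the parts of $B$. Let $T\subset Y$ be the open torus. The group $T\rtimes W$ acts on $Y$.

The following argument adapts the calculation of torsion indices by Chow groups, due to Grothendieck and Totaro \cite{Totaro}.

\begin{lem}\label{lem:toric}
There are a field $k\supset\CC$ and a cocycle $z:\Gamma_k\to T(\kb)\rtimes W$ such that every closed point of the twisted variety $Y_z$ has degree divisible by $m$.
\end{lem}

\begin{proof}
Work over $\CC$, and put $r=\dim Y$. Choose an open subset $U$ of a representation of $T\rtimes W$, with complement of codimension greater than $r$, which is a principal bundle over a quasi-projective quotient. Let $k$ be the function field of the quotient, and let $z$ represent the generic fiber. Then $Y_z$ is the generic fiber of
\[
(U\times Y)/(T\rtimes W)\longrightarrow U/(T\rtimes W).
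\]
Take a closed point of $Y_z$ of degree $\delta$. Its closure pulls back to a $W$-invariant class
\[
\xi\in\CH^r((U\times Y)/T)=\CH^r_T(Y);
\]
see \cite{EG} for equivariant Chow groups. The restriction of $\xi$ to a fiber $Y$ has degree $\delta$.

The ring $\CH^*_T(Y)$ is the Stanley--Reisner ring of $Y$ \cite[\S5.4]{Brion}. It has a $\ZZ$-basis consisting of the monomials in the coordinate divisors that do not involve all $p$ divisors of any one factor. The group $W$ permutes this basis. Hence $\xi$ is an integral combination of orbit sums of monomials.

A monomial of degree $r$ restricts to the class of a point if it has degree $p-1$ in every factor. Otherwise it restricts to zero. We claim that a monomial of the first kind has trivial stabilizer. Suppose that $w$ fixes the monomial and preserves $B\in\calB$. Then $w$ rotates the $p$ parts of $B$ and preserves a multiset of $p-1$ of them, so it preserves every part. Descending from the maximal blocks gives $w=1$. Each orbit sum thus has degree $0$ or $m$ on $Y$, and $m\mid\delta$.
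\end{proof}

\subsection{The Associated Hypersurface}

\begin{prop}\label{prop:sharp}
For a suitable $d$, there is a smooth hypersurface $X\subset\PP^{N-1}$ of degree $d$ with $m\mid i(X)$.
\end{prop}

\begin{proof}
For $t\in\Gm^N$ and a block $B$, put $t_B=\prod_{i\in B}t_i$. Let $\psi:\Gm^N\to T$ send $t$ to the point whose coordinate at each part $B'$ is $t_{B'}$. This homomorphism is $W$-equivariant and trivial on scalars. Together with the characters $t_B$ of the maximal blocks, it gives a $W$-equivariant homomorphism
\[
\Psi:\Gm^N\longrightarrow T\times\Gm^s.
\]
On its kernel, $t_B=1$ for maximal $B$, and $t_{B'}^p=t_B$ whenever $B'$ is a part of $B$. So the kernel is finite. Both tori have dimension $N$, and therefore $\Psi$ is an isogeny. Let $G_1$ be the kernel of $t\mapsto\Psi(t)^m$.

We first choose $d$ so that $G=\mu_d\cdot G_1$ is full. Let $\Lambda\subset\ZZ^N$ be the lattice of characters trivial on $G_1$ and on all scalars. Choose a finite generating set of $\Lambda$ containing $0$ and a vector with pairwise distinct entries. Put $d=Nb$, where $b$ is a large multiple of $|G_1|$. For each generator $a$, the monomial $x^{(b,\dots,b)+a}$ is $G$-invariant and has all exponents between $0$ and $d-2$. The Fermat form is also $G$-invariant.

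Let $h$ be an automorphism of the Fermat form fixing these monomials. It is diagonal, because one of them has distinct exponents. Dividing by the monomial with $a=0$ shows that $\Lambda$ is trivial on $h$, and so is $d\ZZ^N$. The characters trivial on $G$ are exactly those in $\Lambda+d\ZZ^N$. Hence $h\in G$, and $G$ is full by Lemma~\ref{lem:full}.

Let $H=\Gm^N\rtimes W$, and take $k$ and $z$ from Lemma~\ref{lem:toric}. The map $\Psi^m$ identifies $H/G_1$ with $(T\rtimes W)\times\Gm^s$. We can therefore regard $z$ as a cocycle in $H/G_1$, and push it to $H/G$. Lemma~\ref{lem:twist} gives a hypersurface $X$ with field of moduli $k$.

Suppose that $X$ has a model over a finite extension $K$. Write $z_\sigma=(t_\sigma,w_\sigma)$. Since $\psi^m$ is trivial on $G$ and on scalars, Lemma~\ref{lem:descent} gives a cocycle
\[
(y_\sigma,w_\sigma)\in(\Gm^N/\Gm)\rtimes W\qquad(\sigma\in\Gamma_K)
\]
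with $\psi(y_\sigma)^m=t_\sigma$. Let $T_w$ be the twist of $T$ by $\sigma\mapsto w_\sigma$. The class of $(t_\sigma)$ in $H^1(K,T_w)$ is then an $m$-th power. The torus $T_w$ splits over an extension of $K$ of degree dividing $m$. By Hilbert's Theorem~90 and corestriction, $H^1(K,T_w)$ is killed by $m$. The class of $(t_\sigma)$ is therefore trivial.

The corresponding torsor is the open orbit in $Y_z$, so $Y_z(K)\neq\varnothing$. Lemma~\ref{lem:toric} gives $m\mid[K:k]$.
\end{proof}

\section{Results and Table of Thresholds}

\subsection{Cubics in at most five variables}

The two exceptional values of $\nu_p(d)$ come from the following statements. The first is due to Yang \cite{Yang}. We give a short proof by the method of Bresciani--Vistoli.

\begin{prop}\label{prop:surfaces}
Every smooth cubic surface has an equation over its field of moduli.
\end{prop}

\begin{proof}
We use the valuative criterion of \cite{BV2}. For a proper morphism $\mathcal C\to C$ from a Deligne--Mumford stack in characteristic zero, it says the following: if the generic point of a map $\Spec k[[t]]\to C$ lifts to $\mathcal C$, then its closed point lifts to $\mathcal C(k)$.

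Let $\mathcal C$ be the moduli stack of smooth cubic surfaces, and let $C$ be its coarse space. The map $\mathcal C\to C$ is proper. It is an isomorphism over the dense open set $C^\circ$ of surfaces without nontrivial automorphisms. The invariants of Clebsch and Salmon embed $C$ as an open subset of $\PP(1,2,3,4,5)$ over $\QQ$ \cite[\S9.4.5]{Dolgachev}.

A surface with field of moduli $k$ gives a point of $C(k)$. Each coordinate stratum of the weighted projective space is the quotient of a split torus by a subtorus $\Gm$. By Hilbert's Theorem~90, our point has homogeneous coordinates $a\in k^5$. Choose $a'\in k^5$ representing a point of $C^\circ$. The arc $a+t(a'-a)$ has its generic point in $C^\circ$, so the criterion gives a model over $k$. Its anticanonical embedding gives an equation.
\end{proof}

\begin{lem}\label{lem:threefolds}
If $d=3$ and $N\leq5$, then $3\nmid e(X)$.
\end{lem}

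\begin{proof}
Suppose otherwise, and take $Q$ and $g$ from Proposition~\ref{prop:element}. Since $N\leq5$, we have $V=V_\zeta\oplus V_1$ for some $\zeta\neq1$, with $\dim V_\zeta=3$ and $\dim V_1\leq2$. Invariance under $g$ gives $F=f+f'$, where $f$ and $f'$ are smooth forms on the two summands.

The group $Q$ preserves $V_\zeta$ and maps onto $\Gamma_{k_3}$. Hence the $j$-invariant of the plane cubic $f=0$ lies in $k_3$, and $f$ is equivalent over $\kb$ to a Weierstrass form over $k_3$. The form $f'$ has at most two variables, so it is equivalent to a sum of cubes. Thus $X$ has an equation over $k_3$, which contradicts Lemma~\ref{lem:spread}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) implies (2), since $i(X)$ divides $e(X)$. Assume (2). Corollary~\ref{cor:necessary} gives $N\geq p\,\ell_p(d)$. This is (3) unless $d=3$ and $p\in\{2,3\}$. For $p=2$, it gives $N\geq4$, and Proposition~\ref{prop:surfaces} excludes $N=4$. For $p=3$, Lemma~\ref{lem:threefolds} gives $N\geq6$.

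Assume (3). The last assertion of the theorem is Corollary~\ref{cor:existence}. There is a cyclic division algebra of degree $p$ over $\QQ$, and each of its finite splitting fields has degree divisible by $p$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Proposition~\ref{prop:surfaces} covers $(n,d)=(2,3)$. We have $\nu_2(3)=5$, and $\nu_2(d)\leq4$ for $d\geq4$. Every other pair with $n\geq2$ therefore satisfies $n+2\geq\nu_2(d)$. Apply Theorem~\ref{thm:main} to the Hamilton quaternions over $\QQ$ and over $\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
Apply Proposition~\ref{prop:factorial} to a Sylow pro-$p$ subgroup of $E(F)$ acting on $V$. Since $\Lin(F)$ acts faithfully, the resulting subgroup has $Q_0=1$. By Lemma~\ref{lem:descent}, $X$ has an equation over an extension of $k_p$ of degree dividing $N!$. Lemma~\ref{lem:spread} gives $v_p(e(X))\leq v_p(N!)$ for every $p$. Hence $e(X)$, and with it $i(X)$, divides $N!$. Conversely, for each $p\leq N$, Proposition~\ref{prop:sharp} gives a hypersurface with $v_p(i(X))\geq v_p(N!)$.
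\end{proof}

\subsection{Table of thresholds}

Table~\ref{table:thresholds} lists $\nu_p(d)$ for small $p$ and $d$. The prime $p$ occurs in dimension $n\geq1$ exactly when the entry is at most $n+2$. For example, the only prime for cubic threefolds is $2$. The primes for cubic fourfolds are $2$ and $3$, and those for quintic threefolds are $2$ and $5$. For cubics, no prime other than $2$ and $3$ occurs below dimension $18$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$ & $p=2$ & $p=3$ & $p=5$ & $p=7$ & $p=11$ & $p=13$\\ \hline
$3$ & $5$ & $6$ & $20$ & $42$ & $55$ & $156$\\ \hline
$4$ & $2$ & $6$ & $20$ & $21$ & $110$ & $78$\\ \hline
$5$ & $4$ & $6$ & $5$ & $42$ & $110$ & $39$\\ \hline
$6$ & $2$ & $3$ & $10$ & $21$ & $110$ & $52$\\ \hline
$7$ & $4$ & $6$ & $10$ & $7$ & $55$ & $156$\\ \hline
\end{tabular}
\medskip
\caption{The thresholds $\nu_p(d)$ for $3\leq d\leq7$ and $p\leq13$}
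\label{table:thresholds}
\end{table}

\begin{thebibliography}{GLMV24}

\bibitem[AQ12]{AQ}
M.~Artebani and S.~Quispe, \emph{Fields of moduli and fields of definition of odd signature curves}, Arch. Math. \textbf{99} (2012).

\bibitem[Bre23]{Bresciani}
G.~Bresciani, \emph{The field of moduli of plane curves}, arXiv:2303.01454.

\bibitem[Bri97]{Brion}
M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997).

\bibitem[BV24a]{BV1}
G.~Bresciani and A.~Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, Compos. Math. \textbf{160} (2024).

\bibitem[BV24b]{BV2}
G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. \textbf{173} (2024).

\bibitem[DE99]{DE}
P.~D\`ebes and M.~Emsalem, \emph{On fields of moduli of curves}, J. Algebra \textbf{211} (1999).

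\bibitem[Dol12]{Dolgachev}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem[GL13]{GL}
V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{On the order of an automorphism of a smooth hypersurface}, Israel J. Math. \textbf{197} (2013).

\bibitem[GLMV24]{GLMV}
V.~Gonz\'alez-Aguilera, A.~Liendo, P.~Montero, and R.~Villaflor Loyola, \emph{On a Torelli principle for automorphisms of Klein hypersurfaces}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[Hug05]{Huggins}
B.~Huggins, \emph{Fields of moduli and fields of definition of curves}, Ph.D. thesis, University of California, Berkeley, 2005.

\bibitem[Lun73]{Luna}
D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[Mar13]{Marinatto}
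A.~Marinatto, \emph{The field of definition of point sets in $\PP^1$}, J. Algebra \textbf{381} (2013).

\bibitem[MM63]{MM}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64).

\bibitem[OY19]{OY}
K.~Oguiso and X.~Yu, \emph{Automorphism groups of smooth quintic threefolds}, Asian J. Math. \textbf{23} (2019).

\bibitem[Poo05]{Poonen}
B.~Poonen, \emph{Varieties without extra automorphisms III: hypersurfaces}, Finite Fields Appl. \textbf{11} (2005).

\bibitem[Ser79]{Serre}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Shi72]{Shimura}
G.~Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. \textbf{45} (1972).

\bibitem[Tot05]{Totaro}
B.~Totaro, \emph{The torsion index of the spin groups}, Duke Math. J. \textbf{129} (2005).

\bibitem[Wei56]{Weil}
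A.~Weil, \emph{The field of definition of a variety}, Amer. J. Math. \textbf{78} (1956).

\bibitem[Yan26]{Yang}
T.~Yang, \emph{Fields of moduli of smooth del Pezzo surfaces}, arXiv:2607.16519.

\end{thebibliography}

\end{document}
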